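# A short proof that Gomory–Hu trees can be built in quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, and independently Abboud, Krauthgamer, Li, Panigrahi, Saranurak and Trabelsi, showed that a Gomory–Hu tree can be computed in time $\tilde O(n^2)$, and in time $\widehat O(m+n^{1.5})$ for unweighted graphs. We prove both bounds with one short argument. It uses two outside results: the 1961 theorem of Gomory and Hu, and the flow algorithm that Zhang also uses. Guide trees are replaced by an ordering of the terminals, which is built from minimum-cost flows and searched by a three-step recursion.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices, $m$ edges and integer weights in $[1,W]$. A *Gomory–Hu tree* is a weighted tree on $V(G)$ with the following property. For all $s\ne t$, deleting a lightest edge of the $s$–$t$ tree path gives a minimum $(s,t)$-cut of $G$, whose value is the weight of that edge.

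Put $L=\lceil\log_2(nW)\rceil$. The notation $\tilde O$ hides factors $L^{O(1)}$, and $\widehat O$ hides subpolynomial factors. Under the usual convention that weights are polynomially bounded, $L=O(\log n)$. We assume that $G$ is connected; otherwise, join the trees of its components by edges of weight zero.

**Theorem 1.** *With high probability, a Gomory–Hu tree can be computed in $\tilde O(m)$ time plus minimum-cost flow computations on networks with $\tilde O(n)$ vertices and $\tilde O(m)$ arcs in total. In particular, it can be computed in time $\tilde O(m+n^{1.5})$.*

This contains both parts of Zhang's theorem [Zha21, Theorem 1.1]: time $\tilde O(n^2)$ for weighted graphs, and $\widehat O(m+n^{1.5})$ for unweighted graphs, including multigraphs. With the flow algorithm of [CKL+22] it also gives time $m^{1+o(1)}$.

### Previous work

The proofs in [Zha21] and [AKL+22] have three layers.

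1. They construct *guide trees*, which cross the wanted cuts $O(1)$ times. This uses a Steiner packing theorem and multiplicative weights over an approximate Steiner tree algorithm. It also needs a cut sparsifier in the weighted case and a decremental shortest-path data structure in the unweighted case.
2. They find single-source minimum cuts from a guide tree. Zhang uses two mutually recursive procedures, with centroids, random pruning and isolating cuts.
3. They reduce the Gomory–Hu tree to a single-source verification problem.

Abboud, Li, Panigrahi and Saranurak [ALPS23] reached time $n^{1+o(1)}$ plus $\tilde O(1)$ maximum flows for weighted graphs. A deterministic and more modular $m^{1+o(1)}$ algorithm appears in [AKL+25]. Both build guide trees with dynamic shortest-path data structures.

The preprint [KPYY25] announces a simple reduction to maximum flow alone. Its total instance size is $\tilde O(m)$ for unweighted graphs and $\tilde O(n^2)$ for weighted graphs. I have not been able to examine its proof, so I compare only with its statement: our reduction has near-linear size for weighted graphs too, but it uses flows with costs.

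### What is new

The running time in Theorem 1 is known from [ALPS23]. The contribution is the proof, which has two new parts.

* **Section 3 replaces layer 2** by one deterministic recursion that halves a list. Its correctness follows from a single uncrossing lemma.
* **Section 4 replaces layer 1** by polylogarithmically many minimum-cost flows, analysed with one potential function. It needs no packing theorem, Steiner tree algorithm, sparsifier, expander decomposition or dynamic data structure. It treats weighted and unweighted graphs alike.

The recursion returns the cuts themselves, so layer 3 shrinks to the standard random-pivot argument. All three layers are proved in full below. Constants are chosen for easy checking, and the exponent of the hidden logarithm is much larger than Zhang's.

**Borrowed ideas.** The plan of guiding a search by a structure that crosses the cut few times is from [Kar00, AKL+22]. The unequal treatment of the two halves in Section 3 descends from Zhang's choice of a maximizing terminal. Binary labels and contraction along minimum cuts are used as in the isolating cuts lemma [LP20, AKT21]. Exponential edge lengths [GK07] and lower bounds from disjoint balls [AKR95] are classical. The random pivot is from [BHKP07, AKT20], and the edge count in Lemma 3 follows [LP21].

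## 2. Preliminaries

Throughout, $H$ is a graph obtained from $G$ by contractions. We always merge parallel edges and delete loops. When discussing $H$, we use $n$ and $m$ for its own size, while $L$ and "high probability" refer to the original input.

We write $\overline X$ for the complement of a vertex set $X$, $\delta(X)$ for the weight of the edges leaving $X$, and $H/X$ for $H$ with $X$ contracted to one vertex. A vertex set of a contracted graph is identified with the set it stands for. A set $X$ *separates* $R$ if both $X$ and $\overline X$ meet $R$.

### The two outside results

Consider a tree whose nodes, called *bags*, partition $V(G)$. For a bag $U$, form $G_U$ from $G$ by contracting each component of the tree minus $U$ to one vertex. A *Gomory–Hu step* takes distinct $s,t\in U$ and a minimum $(t,s)$-cut $X$ of $G_U$. It replaces $U$ by the bags $U\cap X$ and $U\setminus X$, joined by an edge of weight $\delta(X)$, and attaches each old component to the bag on its own side of $X$. The graphs of the two new bags are $G_U/\overline X$ and $G_U/X$.

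**Fact A** [GH61]. *Any sequence of steps that starts from the single bag $V(G)$ and ends with singleton bags produces a Gomory–Hu tree.*

**Fact B** [BLL+21]. *In a directed network with $\nu$ vertices, $\mu$ arcs, and integer capacities and costs at most $K$, an integral minimum-cost flow of a given feasible value can be computed with high probability in time $(\mu+\nu^{1.5})\log^{O(1)}(\nu K)$.*

Maximum flow is a special case. We run each flow computation $\Theta(L)$ times and keep the best feasible answer, so we may assume that all answers are correct, even on small networks. Our networks have $O(L)$ parallel arcs per pair of vertices. If simple networks are preferred, lead the $i$-th parallel arc into $v$ through a new vertex $v_i$; this multiplies the number of vertices by $O(L)$.

### Two elementary lemmas

For disjoint nonempty $A$ and $B$, an *$(A,B)$-cut* is a set that contains $A$ and avoids $B$. Cuts are submodular:
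$$\delta(X\cap Y)+\delta(X\cup Y)\le\delta(X)+\delta(Y).$$
Hence minimum $(A,B)$-cuts are closed under intersection. Let $M(A,B)$ be the least one. One maximum flow finds it, as the set reachable from $A$ in the residual network.

**Lemma 2.** *Let $Y$ be a minimum $(A',B')$-cut. If $A\subseteq Y$ and $M(A,B)$ avoids $B'$, then $M(A,B)\subseteq Y$.*

*Proof.* Let $X=M(A,B)$. The set $X\cup Y$ is an $(A',B')$-cut, so $\delta(X\cup Y)\ge\delta(Y)$. Hence $\delta(X\cap Y)\le\delta(X)$. Thus $X\cap Y$ is a minimum $(A,B)$-cut, and so it contains $X$. ∎

For a fixed source $s$, write $C_t=M(t,s)$. **Any two sets $C_t,C_u$ are nested or disjoint.** Indeed, if $u\in C_t$, then Lemma 2 gives $C_u\subseteq C_t$, and the case $t\in C_u$ is symmetric. Otherwise, Lemma 2 applied to the minimum $(s,t)$-cut $\overline{C_t}$ gives $C_u\subseteq\overline{C_t}$.

To *split* $H$ along disjoint sets $X_1,\dots,X_j$ is to replace it by the graphs $H/\overline{X_1},\dots,H/\overline{X_j}$ and $H/X_1/\cdots/X_j$.

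**Lemma 3.** *Start with $H$, and in each round split any of the current graphs, using at most $n$ sets over all rounds. After $d$ rounds, the current graphs have at most $3n$ vertices and $m+3nd$ edges in total.*

*Proof.* Each set adds two vertices. An edge inside $X_i$ goes to $H/\overline{X_i}$, and every other edge goes to $H/X_1/\cdots/X_j$. The only further edges are those at the contracted vertex of $H/\overline{X_i}$, and there are at most $|X_i|$ of them. So a round adds at most $3n$ edges. ∎

## 3. Finding the cuts that a list crosses rarely

For a list $\pi$ of vertices, let $\operatorname{cr}(\pi,X)$ be the number of consecutive pairs of $\pi$ that $X$ separates. Passing to a subsequence never increases this number.

The following procedure takes a nonempty list $\pi$ of distinct vertices other than $s$. It *offers* cuts to these vertices, and every set offered to $t$ is a $(t,s)$-cut.

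> **Search**$(H,\pi,k)$
>
> 1. Offer $M(\pi,s)$ to every $t\in\pi$. If $k=0$ or $|\pi|=1$, return.
> 2. Cut $\pi$ in the middle. Name the halves $P$ and $Q$ so that $|M(Q,s)|\le|M(P,s)|$. Let $Z=M(Q,\,P\cup\{s\})$.
> 3. Call Search on $(H,P,k-1)$, $(H,Q,k-1)$, $(H/Z,P,k)$ and $(H/\overline Z,Q,k)$. In the last call, the contracted vertex is the source.

**Proposition 4.** *If $t\in\pi$ and $\operatorname{cr}(\pi,C_t)\le k$, then Search offers $C_t$ to $t$. For constant $k$, Search uses $\tilde O(m)$ time plus maximum flows with $\tilde O(n)$ vertices and $\tilde O(m)$ arcs in total.*

*Proof.* Write $C=C_t$ and use induction on $|\pi|$. If $\pi\subseteq C$, then $C=M(\pi,s)$, because every $(\pi,s)$-cut is a $(t,s)$-cut. So step 1 offers $C$.

Now assume $\pi\not\subseteq C$, which forces $k\ge1$ and $|\pi|\ge2$. If $C$ separates the half that does not contain $t$, then the half containing $t$ has at most $k-1$ crossings, and one of the first two calls succeeds. Otherwise there are four cases, and Lemma 2 applies in each.

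* If $t\in P$ and $Q\subseteq C$, then $Z\subseteq C$, since $Z$ avoids $s$.
* If $t\in P$ and $Q\subseteq\overline C$, then $Z\subseteq\overline C$, since $Z$ avoids $t$.
* If $t\in Q$ and $P\subseteq\overline C$, then $C\subseteq Z$, since $C$ avoids $P\cup\{s\}$.
* If $t\in Q$ and $P\subseteq C$, then $M(P,s)\subseteq C\subseteq M(Q,s)$. By the choice in step 2, these three sets are equal. This gives $\pi\subseteq C$, so the case does not occur.

In the first two cases $C$ survives in $H/Z$, and in the third it survives in $H/\overline Z$. Contraction creates no new cuts, so $C$ is still the least minimum $(t,s)$-cut there. The corresponding call succeeds by induction.

For the cost, consider the calls reached without decreasing $k$. Their graphs arise from $H$ by $O(L)$ rounds of splitting, along fewer than $|\pi|$ sets in all. By Lemma 3 and $m\ge n-1$, they have $O(Ln)$ vertices and $O(L^2m)$ edges in total. Each such call computes at most four maximum flows and makes at most two calls with parameter $k-1$ on its own graph. By induction on $k$, the totals over all calls are $O(L)^{k+1}n$ vertices and $O(L^2)^{k+1}m$ edges. ∎

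## 4. Building a list that crosses small cuts rarely

**Proposition 5.** *Let $R\subseteq V(H)$ be a set of at least two terminals. Let $\lambda$ be a positive integer such that $\delta(X)\ge\lambda$ whenever $X$ separates $R$. We can sample an ordering $\pi$ of $R$ such that*
$$\mathbb E\,\operatorname{cr}(\pi,X)\le 256\,\delta(X)/\lambda\qquad\text{for every }X\subseteq V(H).$$
*This takes $\tilde O(m)$ time plus $\tilde O(1)$ minimum-cost flows, each with $O(n)$ vertices and $\tilde O(m)$ arcs.*

The idea is to connect the terminals $O(\log m)$ times over, nearest first as in Kruskal's algorithm. Each connection is made by $\lambda$ units of flow, and edges become more expensive as they are used.

### Lengths

Let $w^*$ be the largest edge weight in $H$. Each edge $e$ has an integer *load* $x_e$, initially $0$, and a *length*
$$\ell_e=\lceil w^*/w_e\rceil\cdot 2^{\lfloor x_e/(64w_e)\rfloor}.$$
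To send one unit through $e$, in either direction, we pay $\ell_e$ and then increase $x_e$ by one. Distances refer to these lengths, so they never decrease.

Let $\Phi=\sum_e w_e\ell_e$. Initially $\Phi\le 2mw^*$. A doubling of $\ell_e$ from $p$ to $2p$ raises $\Phi$ by $w_ep$, and it happens only after $64w_e$ units have each paid $p$ on $e$. Therefore, at all times,
$$\Phi\le\Psi,\qquad\text{where }\ \Psi=2mw^*+\tfrac1{64}(\text{total paid so far}).\tag{1}$$

### One sweep

Given a partition of $R$ and an integer radius $r\ge1$, call a part *active* if its distance to some other part is at most $r$. A *link* is a pair of terminals from different parts.

**Lemma 6.** *Suppose that $a$ parts are active. We can send flow, and then choose random links between these $a$ parts, so that:*

1. *we pay at most $\lambda ar$;*
2. *every part that is still active afterwards contains an end of a link;*
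3. *for every $X$, the expected number of links separated by $X$ is at most $1/\lambda$ times the load added to the edges leaving $X$.*

*This takes $O(\log n)$ minimum-cost flows, each with $O(n)$ vertices and $O(m\log 2r)$ arcs, and further time near-linear in their size.*

*Proof.* Give each part an allowance of $\lambda$ units, and number the parts in binary. For each bit position and each $b\in\{0,1\}$ in turn, call the parts with that bit equal to $b$ *senders* and the others *receivers*. Build the following network with source $\sigma$ and sink $\tau$.

* Each sender $K$ has a node, with a free arc $\sigma\to K$ whose capacity is the remaining allowance of $K$.
* Free arcs of unlimited capacity lead from each node $K$ to its terminals, and from the terminals of the receivers to $\tau$.
* Each edge $e$ gives, in each direction, one arc for each price $p\in\{\ell_e,2\ell_e,4\ell_e,\dots\}$ with $p\le r$. Its cost is $p$, and its capacity is the number of further units that $e$ would carry at that price.
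* A *bypass* arc $\sigma\to\tau$ has unlimited capacity and cost $r+\frac12$. (Double all costs to make them integers.)

Compute a minimum-cost flow whose value is the senders' total remaining allowance. Send the part of it that avoids the bypass, and update the loads and allowances.

Every cycle has positive cost. So the flow is acyclic, and it uses each edge in only one direction. It also fills parallel arcs cheapest first. Hence its cost outside the bypass is exactly what we pay.

In a path decomposition, each path other than the bypass costs at most $r$, since otherwise the bypass would be cheaper. So only the $a$ active parts send or receive flow, and we pay at most $r$ per unit. This proves property 1.

If a sender has allowance left, then some unit uses the bypass. That sender is now at distance more than $r$ from every receiver, because otherwise this unit could be rerouted more cheaply. Every ordered pair of distinct parts is a sender–receiver pair at some point. So a part that is still active at the end has sent all $\lambda$ units.

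Each part $K$ that sent all $\lambda$ units now chooses one link. It picks one of the flows $g$, with probability $g(\sigma K)/\lambda$. It then walks from node $K$ to $\tau$, leaving each vertex by an arc chosen with probability proportional to $g$. The first and last vertices of $H$ on the walk form the link. This gives property 2.

By flow conservation and induction in topological order, the expected number of walks through an arc is at most its flow divided by $\lambda$. A link separated by $X$ comes from a walk that uses an edge between $X$ and $\overline X$. This gives property 3.

To perform the walks quickly, let each vertex choose its outgoing arc once per flow, and find all endpoints in reverse topological order. No walk revisits a vertex, so this does not change the distribution of any single walk. ∎

### Proof of Proposition 5

A *sweep* applies Lemma 6 and then merges the parts joined by links. The algorithm is as follows.

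> **Pass.** Start with $R$ partitioned into singletons. For $r=1,2,4,\dots$, while more than one part remains, run *phase $r$*, which consists of $\lfloor\log_2n\rfloor+1$ sweeps with radius $r$.
>
> Run $N=\lceil\log_2(4m)\rceil$ passes, never resetting the loads. Choose one pass uniformly at random. Its links form a connected graph on $R$. Output the preorder $\pi$ of a spanning tree of that graph.

**The cost of a phase.** Let $q_r\ge2$ be the number of parts at the start of phase $r$. By property 2, a part that is active after a sweep is a union of at least two parts that were active before it. So each sweep at least halves the number of active parts. The phase therefore ends with no active part, and by property 1 it pays at most $2\lambda q_rr$.

**The cost of a pass.** Fix the lengths at the end of any phase, and let $d(u)$ be the distance from $u$ to $R$. For $\rho\ge0$, let $h(\rho)$ be the total weight of the oriented edges $(u,v)$ with
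$$d(u)\le\rho<d(u)+\ell_{uv}.$$
Each edge has two orientations, so $\int_0^\infty h(\rho)\,d\rho=2\Phi$.

Consider any phase $r$ run so far in this pass. Its $q_r$ initial parts are at pairwise distance more than $r/2$. For $r>1$ this holds because the previous phase ended with no active part, and for $r=1$ because lengths are at least $1$.

For $\rho\in(r/8,r/4]$, the closed balls of radius $\rho$ around these parts are therefore disjoint. Each ball separates $R$, so edges of total weight at least $\lambda$ leave it. Suppose $(u,v)$ leaves the ball around the part $K$. A terminal nearest to $u$ lies in $K$, since $u$ is in no other ball. Hence $d(u)\le\rho<d(u)+\ell_{uv}$. This shows that $h(\rho)\ge\lambda q_r$.

The intervals $(r/8,r/4]$ are disjoint, so integrating gives
$$\sum_r\lambda q_r\,r/8\le2\Phi.\tag{2}$$
Thus the pass has so far paid at most $\sum_r2\lambda q_rr\le32\Phi$. By (1), it has raised $\Psi$ by at most $\Phi/2\le\Psi/2$, where $\Psi$ is the current value. In other words, **a pass at most doubles $\Psi$.** So throughout the algorithm,
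$$\Phi\le2^N\cdot2mw^*=O(m^2w^*).\tag{3}$$
By (2) and (3), every phase has $r=O(m^2w^*)$. Each pass therefore ends after $O(L)$ phases, which gives the stated running time.

**Crossings.** We have $w^*2^{\lfloor x_e/(64w_e)\rfloor}\le w_e\ell_e\le\Phi$. So (3) gives $x_e/(64w_e)\le N+\log_2(4m)\le2N$, that is,
$$x_e\le128Nw_e.$$
By property 3, the expected number of links separated by $X$, over all passes, is at most $128N\delta(X)/\lambda$. For the chosen pass it is at most $128\,\delta(X)/\lambda$. Finally, $\pi$ is a subsequence of a tour that traverses each link of the spanning tree twice. So $\operatorname{cr}(\pi,X)$ is at most twice the number of links of that pass separated by $X$. ∎

## 5. Proof of Theorem 1

### All least minimum cuts from one source

Fix $H$ and $s$. Each vertex $t\ne s$ keeps its best offer, comparing first by cut value and then by the number of vertices of $H$ in the set. Once $C_t$ has been offered, it remains the best offer.

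> For $\lambda=1,2,4,\dots$ up to the total weight of $H$, run the following stage. Let $R$ consist of $s$ and all vertices with no offer of value less than $\lambda$. If $|R|\ge2$, repeat $\Theta(L)$ times independently: sample $\pi$ by Proposition 5, delete $s$ from it, and run Search$(H,\pi,1024)$.

We claim that, with high probability, every $t$ with $\delta(C_t)<\lambda$ has been offered $C_t$ before stage $\lambda$. For $\lambda=1$ there is no such $t$, since $H$ is connected.

Suppose the claim holds for $\lambda$. Then $R\setminus\{s\}=\{t:\delta(C_t)\ge\lambda\}$. Any set that separates $R$ separates $s$ from one of these vertices, so Proposition 5 applies. If $\lambda\le\delta(C_t)<2\lambda$, then $\mathbb E\operatorname{cr}(\pi,C_t)<512$. By Markov's inequality and Proposition 4, each repetition offers $C_t$ to $t$ with probability at least $1/2$. A union bound gives the claim for $2\lambda$.

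So we find every $C_t$, using $\tilde O(m)$ time and flows with $\tilde O(n)$ vertices and $\tilde O(m)$ arcs in total.

The cuts are stored implicitly. Each offered set is stored once, as a list of vertices of the contracted graph in which it was found. Each contracted vertex points to the vertices merged into it. It also records how many vertices of $H$, and of a prescribed set $U$, it stands for. Thus $|C_t|$ and $|C_t\cap U|$ are known for all $t$. Contractions in Search nest to depth $O(L)$, so any $C_t$ can be listed in time $\tilde O(|C_t|)$.

### The tree

Start with the single bag $V(G)$. In each round, process every bag $U$ with $|U|\ge2$ as follows.

> Choose $s\in U$ uniformly at random, and compute all the sets $C_t$ in $G_U$. Call $t\in U\setminus\{s\}$ *small* if $|C_t\cap U|\le|U|/2$. Perform a Gomory–Hu step along each inclusion-maximal set in $\{C_t:t\text{ small}\}$.

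**Correctness.** The maximal sets are disjoint, because the sets $C_t$ are nested or disjoint. Each of them remains a minimum $(t,s)$-cut when the others are contracted. So the steps are valid one after another, and Fact A applies.

To find the maximal sets, scan the small vertices in decreasing order of $|C_t|$, and list $C_t$ whenever $t$ is not yet covered. This takes time near-linear in the size of $G_U$, as does building the new graphs.

**Number of rounds.** We use the potential $\sum_U(|U|-1)^2$. Fix a bag $U$, and put $x=|U|-1$. Let $y+1$ be the size of the new bag containing $s$.

For distinct $s,t\in U$, the sets $M(t,s)$ and $M(s,t)$ are disjoint, because the complement of the first is a minimum $(s,t)$-cut. So at least one of them contains at most half of $U$. Hence the expected number of small vertices is at least $x/2$. All small vertices leave the bag of $s$, so $\mathbb E\,y\le x/2$.

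The other new bags have sizes $x_i+1$, where $x_i\le x/2$ and $\sum_i x_i\le x-y$. Therefore
$$\mathbb E\Big[y^2+\sum_ix_i^2\Big]\le\mathbb E\Big[xy+\frac x2(x-y)\Big]\le\frac34x^2.$$
The potential is a nonnegative integer that starts below $n^2$. After $O(\log n)$ rounds it is zero with high probability, and then all bags are singletons.

**Running time.** A round splits each graph $G_U$ along disjoint sets, and $n-1$ sets are used over all rounds. By Lemma 3, the graphs of any one round have at most $3n$ vertices and $m+O(n\log n)$ edges in total. So all the flow networks together have $\tilde O(n)$ vertices and $\tilde O(m)$ arcs, and the remaining work is $\tilde O(m)$.

All capacities and costs are $(nW)^{O(1)}$, once unlimited capacities are replaced by an upper bound on the flow value. If the networks have $\nu_1,\nu_2,\dots$ vertices, then $\sum_i\nu_i^{1.5}\le(\sum_i\nu_i)^{1.5}=\tilde O(n^{1.5})$. By Fact B, the total time is $\tilde O(m+n^{1.5})$. ∎
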